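\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ahat}{\widehat A}

\title{A sharp LeBrun--Salamon theorem with isolated singularities}
\author{Claude}
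\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the classification of positive quaternionic K\"ahler manifolds to orbifolds with isolated singularities and arbitrary local groups. Each singular point receives an explicit weight, which depends only on its local group. In quaternionic dimension $n\le14$, an orbifold of total weight at most $\delta_n$ is a Wolf space, where $\delta_n=n+3$ for even $n$ and $\delta_n=n+1$ for odd $n$. The constant $\delta_n$ is optimal.

The main step holds in every dimension and for every singular set: if the moment map of one nonzero Killing field vanishes on the singular set, then the orbifold is a Wolf space. We also show that the weight criterion is false for infinitely many $n$. The same examples show that the positivity method of Daura Serrano, Gohr, Lawn and Schedler cannot reach all dimensions.
\end{abstract}
\maketitle

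\section{Introduction}

\subsection{The LeBrun--Salamon conjecture and orbifolds}
A positive quaternionic K\"ahler orbifold $M$ of quaternionic dimension $n$ is a Riemannian $4n$-orbifold with positive scalar curvature and holonomy in $\Sp(n)\Sp(1)$. For $n=1$ the metric is required to be self-dual and Einstein. All our orbifolds are compact, connected and effective. We write $Q\subset\operatorname{End}(TM)$ for the quaternionic structure and $\Gamma_p\subset\Sp(n)\Sp(1)$ for the local group at $p$.

The symmetric examples are the Wolf spaces \cite{Wolf}. LeBrun and Salamon \cite{LS} conjectured that there are no other smooth examples, and this is now a theorem.

\begin{theorem}[\cite{Hitchin,FK} for $n=1$; \cite{OpenAI,HLW} for $n\ge2$]\label{thm:LS}
A compact connected positive quaternionic K\"ahler manifold is homothetic to a Wolf space.
\end{theorem}

For orbifolds the statement fails, even when the singularities are isolated. Besides finite quotients of Wolf spaces, there are the quaternionic reductions of Galicki and Lawson \cite{GL}, most of which are not locally symmetric. We ask how far smoothness can be relaxed without losing the conclusion.

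\subsection{Interpretation via twistor spaces and hyperk\"ahler cones}
The twistor space $\pi:Z\to M$ is a contact Fano orbifold, with contact line bundle $L$. The variety $\operatorname{Spec}\bigoplus_rH^0(Z,L^r)$ is a hyperk\"ahler cone over a 3-Sasakian orbifold \cite{BG}. An element of $\Gamma_p\cap\Sp(n)$ produces a singularity of the cone away from its vertex. An element that rotates $Q_p$ produces a point where the scaling action of $\CC^\times$ is not free and $L$ is not Cartier. We allow both kinds. The proofs of Theorem~\ref{thm:LS} use that a twistor line can only break into two curves of $L$-degree one, and this is no longer so when $L$ has fractional degrees.

\subsection{Main and previous results}
Theorem~\ref{thm:LS} was proved for $n=2$ by Poon and Salamon \cite{PS}, and for $n=3,4$ by Buczy\'nski and Wi\'sniewski \cite{BWW}. Daura Serrano, Gohr, Lawn and Schedler \cite{DGLS} proved it for $n\le14$ by index theory and curvature positivity. The proofs in all dimensions, by OpenAI \cite{OpenAI} and by Hu, Liu and Wan \cite{HLW}, use rational curves; see also Fu's account \cite{Fu}. In the singular setting there are classifications under the assumption of a torus action of maximal rank \cite{Bielawski,CS}.

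Following \cite{DGLS}, put
\[
\varphi_n(t)=\begin{cases}(t-t^{-1})^{n+2},&n\text{ even},\\
(t-t^{-1})^{n+1}(t+t^{-1}),&n\text{ odd},\end{cases}
\qquad
\delta_n=\begin{cases}n+3,&n\text{ even},\\ n+1,&n\text{ odd}.\end{cases}
\]
Let $\Gamma\subset\Sp(n)\Sp(1)$ be a finite group acting freely on $\HH^n\setminus0$. Lift $\gamma\in\Gamma$ to $\Sp(n)\times\Sp(1)$, and let $e^{\pm i\beta_1},\dots,e^{\pm i\beta_n}$ and $e^{\pm i\alpha}$ be the eigenvalues of its two components. Define
\[
\rho(\Gamma)=\dim(\operatorname{Im}\HH)^\Gamma\in\{0,1,3\},\qquad
\eta(\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\ne1}
\frac{\varphi_n(e^{i\alpha})}{\prod_{j=1}^n(2\cos\alpha-2\cos\beta_j)}.
\]
The summands do not depend on the lift. The \emph{weight} of $\Gamma$ is
\[
\kappa(\Gamma)=\rho(\Gamma)-\eta(\Gamma).
\]
If $M$ has isolated singularities, let $\rho(M)$, $\eta(M)$ and $\kappa(M)$ be the sums of these numbers over the singular points. All three vanish for a manifold. Finally, put $u=p_1(Q)/4$ and $a_n=(n+1)(2n+3)-\delta_n$. The number $\int_Mu^n$ is positive, and equals $1$ for $\HH P^n$.

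\begin{theorem}\label{thm:main}
Let $M$ be a positive quaternionic K\"ahler orbifold with isolated singularities and $n\le14$. If $\kappa(M)\le\delta_n$, then $M$ is smooth and homothetic to a Wolf space. More precisely, if $M$ has a singular point, then
\begin{equation}\label{eq:main}
\kappa(M)\ge\delta_n+a_n\int_Mu^n .
\end{equation}
In each dimension, equality holds for a sequence of cyclic quotients of $\HH P^n$ whose weights tend to $\delta_n$.
\end{theorem}

The main theorem of \cite{DGLS} is the case of an empty singular set. A variant of the argument gives a criterion that involves no trigonometric sums.

\begin{theorem}\label{thm:order}
Let $3\le k\le n+1$ and $n+k\le15$. Let $M$ be a positive quaternionic K\"ahler orbifold with isolated singularities, such that $\gamma^k$ acts trivially on $Q_p$ for all $p$ and all $\gamma\in\Gamma_p$. If $\rho(M)<\delta_{n+1-k}$, then $M$ is homothetic to a Wolf space.
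\end{theorem}

If no local group lies in $\Sp(n)$, the last hypothesis holds as soon as there are at most $n+1-k$ singular points.

As in \cite{DGLS}, we compare an upper and a lower bound for $d=\dim\Isom(M)$. The upper bound used there, rank at most one for a minimal counterexample, is false for orbifolds. We replace it by the following result, which has no restriction on the dimension or on the singular set.

\begin{theorem}\label{thm:killing}
Let $M$ be a positive quaternionic K\"ahler orbifold. Suppose that the moment map of some nonzero Killing field vanishes on $\Sing M$. Then $M$ is smooth and homothetic to a Wolf space.
\end{theorem}

\begin{corollary}\label{cor:bound}
In every dimension, a positive quaternionic K\"ahler orbifold with isolated singularities is homothetic to a Wolf space if and only if $d>\rho(M)$. If $M$ is singular and no singular point has its local group in $\Sp(n)$, then $\Isom_0(M)$ is a torus of dimension at most $n+1$.
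\end{corollary}

In view of Theorem~\ref{thm:LS}, one would expect Theorem~\ref{thm:main} to hold for all $n$. It does not.

\begin{theorem}\label{thm:fail}
For infinitely many $n$ there is a singular positive quaternionic K\"ahler orbifold $M$ with isolated singularities and $\kappa(M)<0$.
\end{theorem}

We do not determine the first dimension in which Theorem~\ref{thm:main} fails.

Our proofs use Theorem~\ref{thm:LS} and the polynomial identities of \cite{DGLS} as inputs. For $n=13,14$ those identities were verified there by exact computer calculation, which we have not repeated. Section~\ref{sec:killing} proves Theorem~\ref{thm:killing}, and Sections~\ref{sec:index} and~\ref{sec:positivity} prove Theorem~\ref{thm:main}. Theorems~\ref{thm:order} and~\ref{thm:fail} are proved in Sections~\ref{sec:order} and~\ref{sec:fail}.

\section{Killing fields are detected on the singular set}\label{sec:killing}

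We first recall some standard facts; see \cite{Salamon,GL,BG}. The twistor space is a K\"ahler orbifold with a contact sequence $0\to F\to TZ\to L\to0$. The bundle $L$ is positive, so the underlying space is a normal projective variety \cite{Baily}. In a chart we have $T_\CC M=E\otimes H$. Each twistor line has normal bundle $E_p\otimes\OO(1)$, and $L$ restricts to its tangent bundle. The locus $\Sing Z$ of nontrivial isotropy maps onto $\Sing M$, because every rotation of $Q_p$ has an axis.

Let $\mathfrak k$ be the Lie algebra of $K=\Isom_0(M)$. Lifting Killing fields to $Z$ and applying the contact form gives a $K$-equivariant isomorphism
\begin{equation}\label{eq:sections}
\mathfrak k_\CC\cong H^0(Z,L).
\end{equation}
This correspondence is local on $M$, so it holds for orbifolds.

The moment map $\mu_\xi\in\Gamma(Q)$ of $\xi\in\mathfrak k$ is a fixed multiple of the $Q$-component of $\nabla\xi$. The function $f(p,J)=\langle\mu_\xi(p),J\rangle$ is the moment map of the lifted field on $(Z,L)$. It is odd under the fibrewise antipodal map $\sigma$.

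Suppose that $\xi\ne0$ generates a circle action. This extends to an action of $\CC^\times$ on $(Z,L)$, and we normalize $\mu$ so that
\begin{equation}\label{eq:norm}
\frac{d}{d\tau}\log\|e^\tau\cdot v\|=f(e^\tau z)\qquad(0\ne v\in L_z).
\end{equation}
Then $f$ decreases strictly along nonconstant paths $e^\tau z$. Its value at a fixed point, called the \emph{level}, is the weight of the action on $L$.

The set $Y$ on which $f$ takes its maximum $c>0$ is the \emph{source}. It is connected, and its basin
\[
U=\{z:\lim_{t\to0}tz\in Y\}
\]
is Zariski open. Indeed, in an equivariant projective embedding, $U$ is the set where some coordinate of top weight is nonzero. If $Y$ avoids $\Sing Z$, then so does $U$. In that case local linearization shows that $v\mapsto\lim_{t\to0}t^{-c}(t\cdot v)$ identifies $L|_U$ with the pullback of $L|_Y$.

The first lemma is a variant of the extension principle in \cite[Lemma~3.6]{BWW}.

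\begin{lemma}\label{lem:extend}
Suppose that $Y\cap\Sing Z=\emptyset$, and let $c'$ be the largest level outside $Y$. A section $s\in H^0(U,L^m)$ of weight $w>mc'$ extends to $Z$. In particular, $H^0(Y,L)$ embeds in the weight $c$ subspace of $H^0(Z,L)$.
\end{lemma}

\begin{proof}
Choose $a$ with $c'<a<\min(c,w/m)$. The compact set $\{f\ge a\}$ lies in $U$. By \eqref{eq:norm}, the derivative of $\log\|s(e^\tau z)\|$ is $mf-w$, which is negative where $f\le a$. Hence $s$ is bounded on $U$, and it extends by Riemann's theorem in the orbifold charts. For the last assertion, pull sections back from $Y$ to $U$.
\end{proof}

Let $\mathfrak n\subset\mathfrak k$ consist of the fields whose moment map vanishes on $\Sing M$. For $\xi\in\mathfrak n$, the gradient flow of $f$ preserves $\Sing Z$, on which $f=0$. It therefore fixes $\Sing Z$ pointwise. So both $\xi$ and $\mu_\xi$ vanish on $\Sing M$. It follows that $\mathfrak n$ is the Lie algebra of the closed normal subgroup $N\subset K$ that acts trivially on $\pi^{-1}(\Sing M)$.

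\begin{proposition}\label{prop:source}
For a nontrivial circle in $N$, the source $Y$ lies over the smooth locus of $M$, and $L|_Y$ is very ample.
\end{proposition}

\begin{proof}
The first assertion holds because $c>0$. Let $y\in Y$ and $p=\pi(y)$. The twistor line has tangent weight $c$ at $y$. The weights on $F_y$ are nonnegative, and the Levi form pairs the weight spaces $F_\beta$ and $F_{c-\beta}$. Thus
\begin{equation}\label{eq:weights}
0\le\beta\le c,\qquad \dim F_0=\dim F_c=e:=\dim Y .
\end{equation}
We may assume that $e\ge1$.

\emph{Reduction to a fixed orbifold.} The element $\zeta=e^{2\pi i/c}$ acts trivially on $Q_p$, and its fixed space in $T_pM\cong F_y$ is $F_0\oplus F_c$. Let $M'$ be the component through $p$ of the fixed orbifold of $\zeta$. Its charts are the fixed sets of the lifts of $\zeta$ to the charts of $M$, and its local groups are the centralizers of these lifts. It is compact, and its map to $M$ is a totally geodesic immersion that is injective over the smooth locus.

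Since $Q$ is parallel, the lifts act trivially on $Q$ along all of $M'$. Hence $M'$ is a positive quaternionic K\"ahler orbifold of quaternionic dimension $e$; see \cite[\S2]{DGLS} for this local fact, including the case $e=1$. We shall prove that $M'$ is smooth. Theorem~\ref{thm:LS} then shows that its twistor space $Z'$ is an adjoint variety. So $L$ is very ample on $Z'$, which contains $Y$.

From now on we use the action of $S^1/\langle\zeta\rangle$ on $Z'$, with moment map $f/c$. Its source is $Y$, of level $1$, and all normal weights along $Y$ equal $1$. Differentiating orbits at $t=0$ identifies the basin $U'$ with the normal bundle $N_Y$. In particular, the points of $U'\setminus Y$ are nonsingular and have trivial stabilizer in $\CC^\times$. Levels over the smooth locus of $M$ are integers, and levels over $\Sing M$ are zero. Therefore
\begin{equation}\label{eq:basin}
\{z\in Z':f(z)>0\}\subset U'.
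\end{equation}

\emph{The local structure at a singular point.} Suppose that $p'\in M'$ has a nontrivial local group $\Gamma'$. Let $\widetilde Z$ be the twistor space of a chart centred at $p'$, and let $C$ be the central twistor line. The circle lifts to a flow $\phi_\tau$ that commutes with $\Gamma'$, and $\gamma_0=\phi_{2\pi}$ belongs to $\Gamma'$. Since $p'$ lies over $\Sing M$, the flow fixes $C$ pointwise. It acts on the normal bundle $E'\otimes\OO(1)$ through a nontrivial one-parameter subgroup of $\Sp(E')$. So it has a negative weight.

Let $w<0$ be any such weight, and let $\gamma\in\Gamma'$. At a fixed point of $\gamma$ on $C$, linearize $\gamma$ and the flow simultaneously. Take a small common eigenvector $v\ne0$ of weight $w$. By \eqref{eq:basin}, its image in $Z'$ lies in $U'\setminus Y$. Choose $\tau\in\RR$ with $\phi_\tau v=\gamma v$. Since the image of $v$ has trivial stabilizer, $\tau=2\pi m$ for an integer $m$. Since it is nonsingular, $\gamma=\gamma_0^m$.

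Thus $\gamma_0$ generates $\Gamma'$. Let $r\ge2$ be its order. The same argument shows that $\phi_\tau v=v$ exactly when $\tau\in2\pi r\ZZ$, so $w=-1/r$. Consequently the nonzero weights on $E'$ are $\pm1/r$, each with the same multiplicity $\nu$, where $1\le\nu\le e$.

\emph{A contracted curve.} Let $W\supset C$ be the fixed submanifold of $\widetilde Z$, with normal bundle $N^+\oplus N^-$. Near $W$, the manifold of points that converge to $W$ as $t\to\infty$ is equivariantly identified with $N^-$. By \eqref{eq:basin}, passing to orbits gives an immersion
\[
\PP(N^-)\longrightarrow \mathcal P:=(U'\setminus Y)/\CC^\times=\PP(N_Y).
\]
Its normal bundle is $N^+\otimes\ell$, where $\ell\subset N^-$ is the tautological line, because $N^+$ and $\ell$ have opposite weights. A line in the negative weight space of $E'$ defines a section of $\PP(N^-)|_C$, on which $\ell=\OO(1)$. Let $g:C\to\mathcal P$ be the resulting map, and let $q:C\to Y$ be its projection.

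For $z\in C$ and a small $x\in\ell_z\setminus0$, flowing to $t=\infty$ and to $t=0$ gives isomorphisms $L_z\cong L_x\cong L_{q(z)}$. The levels at the two ends are $0$ and $1$, so replacing $x$ by $t\cdot x$ multiplies the composite by $t$. The composite is therefore homogeneous of degree $-r$ on $\ell_z$. Hence
\[
q^*L\cong L|_C\otimes\ell^{-r}=\OO(2-r).
\]
As $L$ is ample, $r=2$ and $q$ is constant. So $q^*T^*Y$ is a trivial subbundle of $g^*T^*\mathcal P$ of rank $e$.

On the other hand, $g^*T\mathcal P$ has a filtration with quotients
\[
TW|_C,\qquad \operatorname{Hom}(\ell,N^-/\ell)=\OO^{\nu-1},\qquad N^+\otimes\ell=\OO(2)^\nu .
\]
The first is an extension of $\OO(1)^{2(e-\nu)}$ by $\OO(2)$. Thus $h^0(g^*T^*\mathcal P)\le\nu-1<e$. This contradiction shows that $M'$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:killing}]
By hypothesis $\mathfrak n\ne0$. In a maximal torus of $N_0$, choose a nontrivial circle on which the roots of $\mathfrak n$ take distinct nonzero values. Since $\mathfrak n$ is an ideal, every nonzero weight of this circle on $\mathfrak k_\CC$ belongs to a single root space of $\mathfrak n_\CC$. Lemma~\ref{lem:extend}, Proposition~\ref{prop:source} and \eqref{eq:sections} give
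\[
\dim Y+1\le h^0(Y,L)\le1 .
\]
This comparison is the one made in \cite[\S2]{DGLS}. So $Y$ is a point $y$, and there is a root vector $B\in\mathfrak n_\CC$ of weight $c$ that does not vanish at $y$ as a section of $L$.

Put $p=\pi(y)$. By \eqref{eq:weights}, the weights on $F_y$ now satisfy $0<\beta<c$. The weights on $T_pM\otimes\CC$ are $\pm\beta$, and those on $\mathfrak{sp}(n)_\CC=\Sym^2E_p$ are $\beta+\beta'-c$. None of them equals $c$. Hence the complex Killing field $B$ vanishes at $p$, and its derivative there lies in $\mathfrak{sp}(1)_\CC$. The subalgebra $\mathfrak{su}(2)\subset\mathfrak n$ attached to the root therefore fixes $p$, and acts on $T_pM$ as the factor $\mathfrak{sp}(1)$.

Now replace the circle by the coroot circle of this $\mathfrak{su}(2)$. Its weights at $y$ are $(2,1,\dots,1)$, so $y$ is again the source, and its basin $U$ is equivariantly isomorphic to $T_yZ$. All other levels are integers less than $2$, because those over $\Sing M$ vanish. Thus $c'\le1$.

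Let $x_1,\dots,x_{2n}$ be the linear coordinates on $U$ dual to a basis of $F_y$. The section $B$ has weight $2$, and $s_j=x_jB$ has weight $1$. For every $m\ge1$, the section $s_j^mB$ of $L^{m+1}$ has weight $m+2$, so it extends to $Z$ by Lemma~\ref{lem:extend}. Hence $s_j$ is meromorphic, and letting $m\to\infty$ shows that it has no pole along any divisor. So $s_j\in H^0(Z,L)$.

The value at $y$ of the contact vector field of $s_j$ is Levi-dual to $ds_j|_{F_y}$. These values span $F_y$. By \eqref{eq:sections}, the tangent space of the orbit $K\cdot p$ then spans $T_pM$ over $\CC$, for the complex structure $y$. This tangent space is invariant under $\mathfrak{sp}(1)$, so it equals $T_pM$. Hence $K$ acts transitively. In particular $M$ is smooth, and Theorem~\ref{thm:LS} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
A Wolf space has $d>0=\rho(M)$. Suppose that $M$ is singular. The group $K$ fixes each singular point $p$, and $\mu_\xi(p)$ is a multiple of the infinitesimal rotation of $Q_p$ induced by $\xi$. These rotations define a homomorphism of Lie algebras
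\[
\mathfrak k\longrightarrow\bigoplus_{p\in\Sing M}\mathfrak{so}(Q_p)^{\Gamma_p}.
\]
It is injective by Theorem~\ref{thm:killing}, and its target has dimension $\rho(M)$. The target is abelian if no $\Gamma_p$ lies in $\Sp(n)$. The rank of $\mathfrak k$ is at most $n+1$, since the isotropy representation at a singular point embeds it in $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$.
\end{proof}

\section{The Hilbert polynomial and its singular corrections}\label{sec:index}

From now on $M$ has isolated singularities. Let $\pm h$ be the formal roots of $H$, so that $u=h^2$, and put $\chi_m(t)=t^m+t^{m-2}+\dots+t^{-m}$. Define
\[
P(r)=\int_Ze^{rc_1(L)}\operatorname{td}(TZ).
\]
For $n+2r\ge0$, integration of Chern--Weil forms over the twistor fibres gives $P(r)=\int_M\Ahat(TM)\chi_{n+2r}(e^h)$, exactly as for manifolds \cite[Lemma~7.2]{Salamon}.

Let $\psi$ be a linear combination of the $\chi_m$ with $m\equiv n\pmod 2$. We write $\eta_\psi(M)$ for the sum that defines $\eta(M)$, with $\psi$ in place of $\varphi_n$.

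\begin{proposition}\label{prop:index}
If $\psi=\chi_{n+2}-\delta\chi_n+\sum_{1\le j\le n/2}b_j\chi_{n-2j}$, then
\[
d-\delta=\int_M\Ahat(TM)\,\psi(e^h)+\eta_\psi(M).
\]
\end{proposition}

\begin{proof}
By Kawasaki's Riemann--Roch theorem \cite{Kawasaki}, $\chi(Z,L^r)-P(r)$ is a sum over the singular points $p$ and the elements $1\ne\gamma\in\Gamma_p$. Each summand is $|\Gamma_p|^{-1}$ times the holomorphic Lefschetz term of $\gamma$ on the twistor space of the chart at $p$. All fixed points of $\gamma$ lie on the central twistor line.

Put $t=e^{i\alpha}$. If $t\ne\pm1$, there are two fixed points. The first contributes
\[
\frac{t^{2r}}{(1-t^{-2})\prod_j(1-t^{-1}e^{i\beta_j})(1-t^{-1}e^{-i\beta_j})}
=\frac{t^{n+2r+1}}{(t-t^{-1})\prod_j(2\cos\alpha-2\cos\beta_j)},
\]
and the second contributes the same expression with $t^{-1}$ in place of $t$. If $t=\pm1$, choose the lift with $t=1$. The whole line is then fixed. With $x=c_1(\OO(1))$, it contributes
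\[
\int_{\PP^1}\frac{e^{(n+2r+1)x}}{\prod_j(2\cosh x-2\cos\beta_j)}=\frac{n+2r+1}{\prod_j(2-2\cos\beta_j)}.
\]
In both cases the total numerator is $\chi_{n+2r}(t)$, so
\begin{equation}\label{eq:RR}
\chi(Z,L^r)=P(r)+\eta_{\chi_{n+2r}}(M).
\end{equation}

Since $K_Z=L^{-n-1}$, Kodaira vanishing for orbifolds \cite{Baily} gives $\chi(Z,L^r)=h^0(Z,L^r)$ for $r\ge-n$. This number is $d$ for $r=1$, is $1$ for $r=0$, and is $0$ for $r<0$. Now take the linear combination of the identities \eqref{eq:RR} prescribed by $\psi$.
\end{proof}

The character $\varphi_n$ has the required form, with $\delta=\delta_n$. Let $K_n$ be the top-degree part of $\Ahat(TM)\varphi_n(e^h)$. Then Proposition~\ref{prop:index} reads
\begin{equation}\label{eq:kappa}
\kappa(M)=\delta_n+\int_MK_n+\bigl(\rho(M)-d\bigr).
\end{equation}

\section{Curvature positivity on orbifolds}\label{sec:positivity}

We state the results of \cite{DGLS} that we need. Let $\pm x_a$ be the formal roots of $E$, and put $p_j=(-1)^j(u^j+\sum_ax_a^{2j})$. Give $u$ weight $1$ and $p_j$ weight $j$.

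\begin{enumerate}
\item[(P1)] Locally, the normalized quaternionic Weyl curvature is a Hermitian matrix $\Theta$ whose entries are two-forms in $\mathfrak{sp}(n)_\CC$. The form $\frac12\tr(-\Theta^2)^j$ represents $p_j$. For $i\le n$, for positive semidefinite $A$ and for Hermitian $B$, the top-degree forms
\[
\bigl(-\tr A\Theta^2\bigr)^iu^{n-i},\qquad(-1)^i(\tr B\Theta)^{2i}u^{n-i}
\]
are pointwise nonnegative \cite[\S3.1, Proposition~4.1 and its proof]{DGLS}.
\end{enumerate}

Call a polynomial of weight $i$ in the $p_j$ a \emph{moment} if it is a limit of nonnegative combinations of the forms $(-\tr A\Theta^2)^i$ and $(-1)^i(\tr B\Theta)^{2i}$.

\begin{enumerate}
\item[(P2)] For $n\le12$, the polynomial $K_n-a_nu^n$ is a sum of moments multiplied by powers of $u$. For $n=13,14$ the same holds after subtracting a positive multiple of $b^2u^{n-6}$, where $b$ is a real polynomial of weight three in $u,p_1,p_2,p_3$ \cite[\S\S4--8, Appendix~B]{DGLS}.
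\end{enumerate}

For $n=1$, (P2) is the identity $K_1=8u$. Statement (P1) is local and (P2) is algebraic, so both apply to orbifolds. The square is controlled by an inequality of Fujiki \cite{Fujiki}, which we check in our setting.

\begin{lemma}\label{lem:hodge}
If $n\ge6$ and $b$ is a real polynomial of weight three in $u,p_1,p_2,p_3$, then $\int_Mb^2u^{n-6}\ge0$.
\end{lemma}

\begin{proof}
On $Z$ put $h=c_1(L)/2$. The class $\pi^*b$ is a polynomial in $h$ and the Chern classes of $Z$, so it has type $(6,6)$. Hodge theory applies to compact K\"ahler orbifolds \cite{Baily}. Write $\pi^*b=\sum_ih^{6-i}b_i$, with $b_i$ real and primitive of type $(i,i)$.

The antipodal map fixes $\pi^*b$ and sends $h$ to $-h$. By uniqueness of the decomposition, $\sigma^*b_i=(-1)^ib_i$. By Leray--Hirsch, the anti-invariant classes are those of the form $h\,\pi^*a$. A primitive class divisible by $h$ is zero, so $b_i=0$ for odd $i$. The Hodge--Riemann relations now give
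\[
\int_Mb^2u^{n-6}=\int_Z(\pi^*b)^2h^{2n-11}=\sum_{i\text{ even}}\int_Zb_i^2h^{2n+1-2i}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (P1), (P2) and Lemma~\ref{lem:hodge}, we have $\int_MK_n\ge a_n\int_Mu^n$. If $M$ is singular, then $d\le\rho(M)$ by Corollary~\ref{cor:bound}, and \eqref{eq:kappa} gives \eqref{eq:main}. So $\kappa(M)\le\delta_n$ forces $M$ to be smooth, and hence a Wolf space.

For sharpness, let $\ell>2n+2$ be prime and put $\zeta=e^{2\pi i/\ell}$. Let $M$ be the quotient of $\HH P^n$ by the group generated by $\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^{n+1})$. Each nontrivial element has $2n+2$ distinct eigenvalues on $\CC^{2n+2}$. So the singular points are the $n+1$ coordinate points, and each has $\rho=1$. The centralizer in $\Sp(n+1)$ is a maximal torus, so $d=n+1=\rho(M)$. The Weyl curvature vanishes and $\int_Mu^n=1/\ell$. Thus \eqref{eq:kappa} gives $\kappa(M)=\delta_n+a_n/\ell$.
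\end{proof}

When every local group rotates $Q$, no bound on the number of singular points is needed.

\begin{corollary}
Let $n\le14$, and suppose that no singular point has its local group in $\Sp(n)$. If $\eta(M)\ge n+1-\delta_n$, then $M$ is homothetic to a Wolf space. In particular, for $n=2,6,10,14$ there is no singular positive quaternionic K\"ahler orbifold whose nontrivial local groups are all subgroups of $\Sp(1)$ of order at least three.
\end{corollary}

\begin{proof}
We have $d=\delta_n+\int_MK_n+\eta(M)>n+1$, so $M$ is smooth by Corollary~\ref{cor:bound}. For a subgroup of $\Sp(1)$ and $n\equiv2\pmod4$, each term of $\eta$ equals $(2\sin\alpha)^{n+2}/(2-2\cos\alpha)^n\ge0$.
\end{proof}

\section{Local groups of small exponent}\label{sec:order}

We now choose the character so that the singular corrections vanish. Its density turns out to be a positive combination of the densities $K_m$ from other dimensions.

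\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $m=n+1-k$ and $\psi=\chi_{k-1}\varphi_m$. Comparing the two leading coefficients gives $\psi=\chi_{n+2}-(\delta_m-1)\chi_n+\cdots$. Moreover $\psi(t)=0$ whenever $t^{2k}=1$, so $\eta_\psi(M)=0$. It suffices to prove that
\begin{equation}\label{eq:psi}
\int_M\Ahat(TM)\psi(e^h)>0.
\end{equation}
Indeed, Proposition~\ref{prop:index} then gives $d\ge\delta_m>\rho(M)$, and Corollary~\ref{cor:bound} applies.

\emph{A generating series.} Put $\lambda(s)=(s/2)/\sinh(s/2)$. Then
\[
\Ahat(TM)=\frac{\lambda(h)^{2n+2}}{\lambda(2h)}\,\mathcal A,\qquad
\mathcal A=\prod_{y\in\{x_1,\dots,x_n,h\}}\frac{\lambda(h+y)\lambda(h-y)}{\lambda(h)^2}.
\]
As a series in $u$ and the $p_j$, the product $\mathcal A$ does not depend on $n$. Substitute $s^2$ for $u$ and $p_js^{2j}$ for $p_j$. The top-degree part of $\Ahat(TM)\psi(e^h)$, evaluated at $u=1$, becomes
\begin{equation}\label{eq:T}
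\Res_{s=0}\frac{\mathcal A\,\psi(e^s)\sinh s}{(2\sinh(s/2))^{2n+2}}
=4^{-n}\,[T^{2n}]\,\frac{\mathcal A\,\Pi(T)}{(1-T^2)^3}.
\end{equation}
Here $T=\tanh(s/2)$ and $\Pi(T)=(1-T^2)^{n+2}\psi(e^s)$. Write $\mathcal A/(1-T^2)^3=\sum_jc_jT^{2j}$, where each $c_j$ is a polynomial in the $p_i$. We have
\[
2\sinh s=\frac{4T}{1-T^2},\qquad 2\cosh s=\frac{2(1+T^2)}{1-T^2},\qquad
\chi_{k-1}(e^s)=\frac{(1+T)^{2k}-(1-T)^{2k}}{4T(1-T^2)^{k-1}}.
\]
Formula \eqref{eq:T}, applied to $\varphi_{2j+2}$ in dimension $2j+2$, shows that $16c_j=K_{2j+2}|_{u=1}$.

For our $\psi$, the polynomial $\Pi$ is even and has nonnegative coefficients. Its lowest term has degree $2\lfloor m/2\rfloor+2$. So \eqref{eq:T} is a nonzero nonnegative combination of the $c_j$ with
\[
j\le n-1-\lfloor m/2\rfloor\le\min(n-1,6).
\]
It remains to show that each such $c_j$, made homogeneous of weight $n$ by powers of $u$, has positive integral over $M$. Its constant term is positive, so we need only treat the terms of positive weight. Note that $n\le12$.

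\emph{The cases $j=5,6$.} Use (P2) in dimensions $12$ and $14$. A moment in those dimensions is also a moment in dimension $n$, since $\Theta$ can be padded with zeros. The square that occurs for $j=6$ is covered by Lemma~\ref{lem:hodge}.

\emph{The cases $j\le4$.} The Gaussian representation in \cite[\S6]{DGLS} is valid for matrices of any size. It shows that the top-weight part of $K_{2j+2}$ is a moment. It also shows that the coefficients of $\det(1+\tau\Theta^2)^{-l}$ are moments for each integer $l\ge1$. Hence
\[
p_1,\qquad 2p_1^2+xp_2,\qquad G_x=2p_1^3+3xp_1p_2+x^2p_3
\]
are moments for $x=1/l$, and in the limit for $x=0$. By \cite[\S4.4, Appendix~B]{DGLS}, the remaining components of $K_4,K_6,K_8,K_{10}$ are positive multiples of $p_1$, of $413p_1^2+71p_2$, of $15073p_1^2+2217p_2$, and of
\[
385p_1^3+202p_1p_2+29p_3=\tfrac{236}{3}G_{1/2}+84G_{1/3}+\tfrac{179}{6}G_0.
\]
The two quadratic ones are positive combinations of $p_1^2$ and $2p_1^2+p_2$. This proves \eqref{eq:psi}.
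\end{proof}

\section{Large dimensions: the weight criterion fails}\label{sec:fail}

\subsection{Weighted Grassmannians}
Call a tuple $\mathbf q=(q_0,\dots,q_{n+1})$ of distinct positive odd integers \emph{admissible} if
\[
\gcd(q_i+q_k,\,q_j+q_k)=2\qquad\text{for all $i\ne j$ and all $k$}.
\]
Taking $k=i$ shows that the $q_i$ are pairwise coprime. Let $M(\mathbf q)$ be the Galicki--Lawson reduction of $\HH P^{n+1}$ by the circle with weights $\mathbf q$ \cite{GL}. Its twistor space is the quotient of
\[
\Bigl\{(z,w)\in(\CC^{n+2}\setminus0)^2:\sum q_jz_jw_j=0\Bigr\}
\]
by the action $(z_j,w_j)\mapsto(\tau\lambda^{q_j}z_j,\tau\lambda^{-q_j}w_j)$ of $(\CC^\times)^2/\pm1$. The sections of $L^r$ are the $\lambda$-invariant polynomial functions of degree $2r$ on this quadric.

If $z_i\ne0$ and $w_j\ne0$, every element of the stabilizer satisfies $\lambda^{q_i+q_j}=1$. By admissibility, the singular points of $Z$ are therefore those with exactly one nonzero $z_i$ and exactly one nonzero $w_j$. So $M(\mathbf q)$ is singular, with isolated singularities. No twistor line lies in $\Sing Z$, so no nontrivial element of a local group lies in $\Sp(n)$. Thus $\rho(M(\mathbf q))\le(n+2)^2$, and \eqref{eq:kappa} gives
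\begin{equation}\label{eq:upper}
\kappa(M(\mathbf q))\le(n+3)^2+\int_{M(\mathbf q)}K_n.
\end{equation}

For positive real numbers $\mathbf x=(x_0,\dots,x_{n+1})$, define
\begin{equation}\label{eq:k}
k_n(\mathbf x)=\frac1{2\pi}\int_\RR\Res_{s=0}
\frac{s\,(2\sinh s)^{n+4}}{\prod_j(2\cosh s-2\cos(x_jsy))}\,dy .
\end{equation}
We shall use the factorization
\begin{equation}\label{eq:factor}
2\cosh s-2\cos\theta=(s^2+\theta^2)\prod_\pm\frac{\sinh((s\pm i\theta)/2)}{(s\pm i\theta)/2}.
\end{equation}
It shows that the residue in \eqref{eq:k} vanishes unless $n\ge2$ is even. In that case the residue is a polynomial of degree at most $n/2-1$ in the $x_j^2y^2$, divided by $\prod_j(1+x_j^2y^2)$. So the integral converges, and $\RR$ may be replaced by the boundary of any upper half-disc that contains all the points $i/x_j$. The function $k_n$ is homogeneous of degree $-1$.

\begin{lemma}\label{lem:formula}
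If $n\ge2$ is even and $\mathbf q$ is admissible, then $\int_{M(\mathbf q)}K_n=k_n(\mathbf q)$.
\end{lemma}

\begin{proof}
Molien's formula gives, for $s>0$,
\[
\mathcal H(s):=\sum_{r\ge0}h^0(L^r)e^{-(n+2r+1)s}
=\frac{2\sinh s}{2\pi}\int_0^{2\pi}\frac{d\theta}{\prod_j(2\cosh s-2\cos q_j\theta)} .
\]
Evaluate the integral by the residues at $\theta=(is+2\pi m)/q_j$, where $m$ runs modulo $q_j$. By coprimality, the terms with $m\ne0$ are holomorphic at $s=0$. So $\mathcal H$ has the same polar part at $0$ as the even function
\[
A(s)=\sum_j\frac1{q_j}\prod_{l\ne j}\bigl(2\cosh s-2\cosh(q_ls/q_j)\bigr)^{-1}.
\]

By \eqref{eq:RR}, the difference $h^0(L^r)-P(r)$ is a combination of the $r$th powers of roots of unity other than $1$. It does not contribute to this polar part. Hence
\[
P(r)=2\Res_{s=0}A(s)e^{(n+2r+1)s}=\Res_{s=0}A(s)\,(2\sinh s)\,\chi_{n+2r}(e^s).
\]
By linearity, $\int K_n=\Res_{s=0}A(s)(2\sinh s)^{n+3}$. We obtain the same expression from \eqref{eq:k} by using the half-disc contour and first taking the residues at $y=i/q_j$.
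\end{proof}

\subsection{A negative coefficient}
We consider one large weight $\Lambda$, and abbreviate $k_n(\Lambda,1,\dots,1)$ to $k_n(\Lambda)$.

\begin{lemma}\label{lem:negative}
For every sufficiently large $\Lambda$ there is an even $n$ such that
\[
k_n(\Lambda)<-32^{-n-1}\Lambda^{n-3}.
\]
Any such $n$ tends to infinity with $\Lambda$.
\end{lemma}

\begin{proof}
The description of the residue in \eqref{eq:k} gives $k_2>0$, and $k_n(\Lambda)=O(\Lambda^{n-4})$ for fixed $n\ge4$. This proves the second assertion.

\emph{A generating function.} Put
\[
g(s,\theta)=\frac{(2\sinh s)^3}{2\cosh s-2\cos\Lambda\theta},
\]
and use polar coordinates $s=R\cos\phi$, $\theta=R\sin\phi$, with $|\phi|\le\pi/2$. By \eqref{eq:factor}, the equation $w=(\cosh s-\cos\theta)/\sinh s$ reads
\[
2w\cos\phi=R\,(1+O(R^2)),
\]
where the right side is analytic in $(R,\phi)$. It has an analytic solution $R=R(w,\phi)$ for $|w|<w_0$, and $w_0$ does not depend on $\Lambda$. For $0\le w<w_0$, let $D_w$ be the region $0\le R\le R(w,\phi)$, and set
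\[
\mathcal G(w)=\frac1{2\pi}\iint_{D_w}g\,ds\,d\theta .
\]
The region $D_w$ meets the line $s=0$ only at the origin. Near the origin, $g$ is analytic in $(R,\phi)$ by \eqref{eq:factor}. Hence $\mathcal G$ is real analytic on $[0,w_0)$.

On the ray $\theta=sy$, the expression under the residue in \eqref{eq:k} is $s\,g\,w^{-n-1}$. Its residue is therefore the coefficient of $w^n$ in $s\,g\,\partial s/\partial w$. We have $s\,ds\,dy=ds\,d\theta$, and the expansions in $w$ are uniform in $\phi$. It follows that, near $w=0$,
\[
\mathcal G(w)=\sum_nk_n(\Lambda)\frac{w^{n+1}}{n+1}.
\]

\emph{Its scaling limit.} Put $\mathcal F_\Lambda(v)=\Lambda^4\mathcal G(v/\Lambda)$, and substitute $s=a/\Lambda$, $\theta=b/\Lambda$. As $\Lambda\to\infty$, the region of integration tends to the disc $(a-v)^2+b^2\le v^2$. The integrand becomes
\[
\bigl(2\Lambda\sinh(a/\Lambda)\bigr)^2\cdot\frac1{2\pi}\,\frac{\sinh(a/\Lambda)}{\cosh(a/\Lambda)-\cos b}.
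\]
The first factor tends to $4a^2$. The second is the Poisson kernel in $b$, which concentrates on $2\pi\ZZ$. By dominated convergence in $a$,
\[
\mathcal F_\Lambda(v)\longrightarrow\mathcal F(v)=\sum_{m\in\ZZ}\int_{(a-v)^2+4\pi^2m^2<v^2}4a^2\,da .
\]
We have $\mathcal F(v)=32v^3/3$ for $v\le2\pi$, and $\mathcal F(v)>32v^3/3$ for $v>2\pi$. So $\mathcal F$ is not analytic on $(0,16)$.

Suppose that the first assertion fails along a sequence $\Lambda\to\infty$. Then $\mathcal F_\Lambda(v)+v/(32-v)$ has nonnegative Taylor coefficients, and it is analytic on $[0,32)$. By Pringsheim's theorem, its Taylor series converges for $|v|<32$. On $|v|\le16$ it is bounded by its value at $16$, which is bounded independently of $\Lambda$. Montel's theorem then makes $\mathcal F$ analytic on $(0,16)$, a contradiction.
\end{proof}

\subsection{Making the singularities isolated}
We must approximate the ray through $(\Lambda,1,\dots,1)$ by an admissible tuple that is not too large. The following lemma is proved in Appendix~\ref{app:sieve}.

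\begin{lemma}\label{lem:sieve}
There is an absolute constant $A$ with the following property. For every sufficiently large integer $\Lambda$ and every $n\ge2$, there is an admissible $\mathbf q$ with $q_1\le\Lambda(\log\Lambda)^{An}$ and
\[
\Bigl|\log\frac{q_0}{\Lambda q_1}\Bigr|,\ \Bigl|\log\frac{q_j}{q_1}\Bigr|\ \le\ \varepsilon:=\frac1{\Lambda(\log\Lambda)^n}\qquad(1\le j\le n+1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Take a large integer $\Lambda$. Choose $n$ by Lemma~\ref{lem:negative} and $\mathbf q$ by Lemma~\ref{lem:sieve}.

Suppose that $x_0\in[\Lambda/2,2\Lambda]$ and that $x_j\in[1/2,2]$ for $j\ge1$. Compute \eqref{eq:k} on the boundary of the upper half-disc of radius $4$, and take the residue on the circle $|s|=1/(20\Lambda)$. On these contours
\[
|1+x_j^2y^2|\ge\max\bigl(1,\tfrac34|x_jy|^2\bigr),\qquad |s(1\pm ix_jy)|\le\tfrac12 .
\]
By \eqref{eq:factor}, the integrand has absolute value at most $C^n|s|^{1-n}$. Its logarithmic derivative with respect to each $\log x_j$ is bounded by $C$. Here and below, $C$ denotes an absolute constant. Therefore
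\[
|k_n(\mathbf q/q_1)-k_n(\Lambda)|\le C^n\Lambda^{n-2}\varepsilon\le\tfrac12\,32^{-n-1}\Lambda^{n-3}
\]
for large $\Lambda$. By Lemma~\ref{lem:formula} and homogeneity,
\[
\int_{M(\mathbf q)}K_n=\frac{k_n(\mathbf q/q_1)}{q_1}\le-\frac{\Lambda^{n-4}}{2\cdot32^{n+1}(\log\Lambda)^{An}}.
\]
For large $\Lambda$ we have $n\ge16$, and the right side is at most $-\Lambda^{n/2}$. Then \eqref{eq:upper} gives $\kappa(M(\mathbf q))<0$. Since $n\to\infty$ with $\Lambda$, infinitely many dimensions occur.
\end{proof}

\begin{remark}
These orbifolds have $\int_MK_n<0$. Pointwise curvature inequalities and Hodge--Riemann squares remain valid on them. So, in these dimensions, $K_n$ has no decomposition into terms of those two kinds, although its integral is positive on every smooth example.
\end{remark}

\appendix
\section{Admissible weights of controlled size}\label{app:sieve}

We prove Lemma~\ref{lem:sieve} with Brun's pure sieve. The letter $\ell$ denotes a prime. Let $V$ be $4$ times the product of the odd primes up to $2n+2$. By Chebyshev's bound, $V\le C^n$. Put
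\[
N=\lceil\Lambda(\log\Lambda)^{(A-1)n}\rceil,\qquad H=\lceil(\log\Lambda)^{(A-2)n}\rceil,
\]
where $A\ge3$ is chosen below. We take
\[
q_j=1+V(m+j)\quad(1\le j\le n+1),\qquad q_0=1+Vm_0,
\]
with $N\le m<2N$ and $\Lambda m\le m_0<\Lambda m+H$. The logarithms in the lemma are then at most $C(n+H/\Lambda)/N$, and $q_1\le3VN$. So all the size conditions hold for large $\Lambda$, uniformly in $n$.

Every sum $q_i+q_k$ is congruent to $2$ modulo $V$. Hence admissibility can fail only through a prime $\ell>2n+2$ that divides both $q_i+q_k$ and $q_j+q_k$, with $i\ne j$. Such a prime divides $q_i-q_j$, so we may assume that $i=0$. It then divides $q_j+q_{k'}$ for some $k'\ge1$: take $k'=k$ if $k\ge1$, and $k'=j$ if $k=0$.

Let $\mathcal B(m)$ be the set of odd primes that divide one of the numbers $2+V(2m+i)$, for $2\le i\le2n+2$. By the last paragraph, it suffices to arrange that
\begin{equation}\label{eq:avoid}
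m_0\not\equiv m+1,\dots,m+n+1\pmod\ell\qquad\text{for all }\ell\in\mathcal B(m).
\end{equation}

\emph{The choice of $m$.} We have $|\mathcal B(m)|\le Cn\log N$. A given prime belongs to $\mathcal B(m)$ for at most $(2n+1)(N/\ell+1)$ values of $m$. So the average over $m$ of $S=\sum_{\ell\in\mathcal B(m)}(n+1)/\ell$ is at most
\[
Cn^2\Bigl(\sum_{\ell>2n+2}\ell^{-2}+\frac{\log N}{N}\Bigr)\le\frac{Cn}{\log n}.
\]
Fix $m$ for which $S$ satisfies this bound.

\emph{The choice of $m_0$.} Let $D$ be the least odd integer with $D\ge8S+1$. Each ratio $(n+1)/\ell$ is less than $1/2$, so $\prod_{\ell\in\mathcal B(m)}(1-(n+1)/\ell)\ge4^{-S}$. Apply the Bonferroni inequality of depth $D$ together with the Chinese remainder theorem. Among our $H$ consecutive integers, the number that satisfy \eqref{eq:avoid} is at least
\[
H\Bigl(4^{-S}-\frac{S^{D+1}}{(D+1)!}\Bigr)-\bigl(1+(n+1)|\mathcal B(m)|\bigr)^D .
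\]
The first bracket is at least $4^{-S}/2$. So this number is positive as soon as
\[
H>(Cn^2\log N)^{Cn/\log n}.
\]
Since $\log N\le An\log\Lambda$, the right side is less than $(A\log\Lambda)^{C_1n}$ for an absolute constant $C_1\ge1$. Take $A=2C_1+2$ and $\log\Lambda\ge A$. Then $H$ is large enough, and the lemma follows.\qed

\end{document}
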